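\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bkn}{\mathbf{B}_{k,n}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Deo}{\operatorname{Deo}}
\newcommand{\Dyck}{\operatorname{Dyck}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\iDes}{\operatorname{iDes}}
\newcommand{\eps}{\varepsilon}

\title{From Deodhar Diagrams to Dyck Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

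\begin{document}

\begin{abstract}
Galashin and Lam proved that the maximal Deodhar diagrams of a repetition-free bounded affine permutation are equinumerous with the Dyck paths avoiding its inversion set. We prove this by an explicit bijection, computable in polynomial time. For the top positroid cell, this solves their problem of matching maximal Deograms with rational Dyck paths.

The same method gives bijections for the cyclic shift and for all length-preserving simple conjugations, which answers two questions of Martinez. It also matches the rational noncrossing parking objects of type $A$ with rational parking functions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

For $0<k<n$, the Grassmannian $\operatorname{Gr}(k,n)$ is stratified by \textbf{open positroid varieties} $\Pi_f^\circ$ \cite{KLS}. The index $f$ runs over the set $\Bkn$ of \textbf{bounded affine permutations}: bijections $f:\Z\to\Z$ with $f(t+n)=f(t)+n$, $t\le f(t)\le t+n$, and $\sum_{t=1}^n(f(t)-t)=kn$. The dense stratum corresponds to $f_{k,n}(t)=t+k$.

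Deodhar's decomposition \cite{Deo} cuts $\Pi_f^\circ$ into pieces indexed by the set $\Deo_f$ of \textbf{$f$-Deograms}, certain fillings of a Young diagram with crossings and elbows. When the reduction $\overline f$ of $f$ modulo $n$ is an $n$-cycle, the Deograms with $n-1$ elbows are called \textbf{maximal}, and they form the set $\Deo_f^{\max}$.

Galashin--Lam \cite{GL2} attach to such an $f$ a multiset $\Gamma(f)$ of lattice points in the $k\times(n-k)$ rectangle, one for each inversion of $f$. They call $f$ \textbf{repetition-free} if these points are distinct. Let $\Dyck_{k,n}$ be the set of up/right paths from $(0,0)$ to $(n-k,k)$ weakly above the diagonal, and let $\Dyck(\Gamma(f))$ consist of those which avoid $\Gamma(f)$. If $\gcd(k,n)=1$, then $f_{k,n}$ is repetition-free and $\Gamma(f_{k,n})=\varnothing$. Full definitions are in Section~\ref{sec:background}.

\subsection{Main Results}
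Write $\ell(f)$ for the length of $f$, $s_i$ for the simple transpositions, and $(\sigma f)(t)=f(t-1)+1$ for the cyclic shift. For $v$ in the symmetric group $\Sym_k$, let $\M_v(\mathbf c^p)$ be the set of $v$-distinguished subwords of $\mathbf c^p=(s_1\cdots s_{k-1})^p$ which have product $e$ and omit exactly $k-1$ letters. We are concerned with three known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \cite{GL1,GL2} If $f$ is repetition-free, then $\#\Deo_f^{\max}=\#\Dyck(\Gamma(f))$.
\item \textup{(See \cite[Theorem 1.1]{Mar}.)} The number $\#\Deo_f$ is unchanged by the cyclic shift and by length-preserving simple conjugations within $\Bkn$.
\item \cite{GLTW} If $\gcd(k,p)=1$, then $\#\M_e(\mathbf c^p)=\#\Dyck_{k,k+p}$ and $\sum_v\#\M_v(\mathbf c^p)=p^{k-1}$.
\end{enumerate}
\end{theorem}

A bijection between maximal Deograms and Dyck paths was requested in \cite[Problem 9.6]{GL1} and \cite[Problem 7.6]{GL2}. For $f_{k,n}$, the case $n=2k+1$ is treated in \cite{GL1}, and there are bijections to noncrossing objects for Fuss--Catalan parameters in \cite{GLTW}. The closest work to ours is that of Martinez \cite{Mar}, which settles $k=2$ and $k=n-2$ and gives bijections for some of the conjugations in~(2). It also reduces the problem for $f_{k,n}$ to either of two open problems about~(2). We give bijections for all three parts.

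\begin{theorem}\label{thm:dyck}
For every repetition-free $f\in\Bkn$, there is an explicit bijection
\[
\Deo_f^{\max}\longrightarrow\Dyck(\Gamma(f)).
\]
In particular, there is an explicit bijection $\Deo^{\max}_{f_{k,n}}\to\Dyck_{k,n}$ whenever $\gcd(k,n)=1$.
\end{theorem}

The bijection encodes a Deogram as a walk along a braid word on $k$ strands. It then applies a sequence of moves which depends only on $f$. The resulting word has $n$ blocks, and each block determines one step of the path. The proof is completed in Section~\ref{sec:paths}. All bijections in this paper, and their inverses, are computable in polynomial time, and none uses the involution principle.

\begin{theorem}\label{thm:shift}
Let $f\in\Bkn$. There are explicit bijections, preserving the number of elbows,
\begin{enumerate}
\item $\Deo_f\to\Deo_{\sigma f}$, and
\item $\Deo_f\to\Deo_{s_ifs_i}$, whenever $s_ifs_i\in\Bkn$ and $\ell(s_ifs_i)=\ell(f)$.
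\end{enumerate}
\end{theorem}

Theorem~\ref{thm:shift}, proved in Section~\ref{sec:juggling}, solves both \cite[Problem 7.1]{Mar} and \cite[Problem 7.2]{Mar}; see Remark~\ref{rem:affine}.

A \textbf{rational parking function} is a map $g:[k]\to[p]$ such that $\#g^{-1}([b])\ge bk/p$ for all $b\in[p]$.

\begin{theorem}\label{thm:parking}
Let $k,p\ge1$ be coprime. There are explicit bijections from $\M_e(\mathbf c^p)$ to $\Dyck_{k,k+p}$, and from $\bigsqcup_{v\in\Sym_k}\M_v(\mathbf c^p)$ to the set of rational parking functions $[k]\to[p]$.
\end{theorem}

This is also proved in Section~\ref{sec:paths}. Together with Remark~\ref{rem:direct}, it answers \cite[Open Problem 2.11(1)--(3)]{GLTW}.

To pass from $f_{k,n}$ to all repetition-free permutations we need a structural result, which we prove in Section~\ref{sec:coxeter}. Call the interval $[f^{b-1}(0),f^b(0)]$ \textbf{arc} $b$. Say that arc $b$ \textbf{covers} arc $c$ if its interior contains a translate of arc $c$ by a multiple of $n$. A \textbf{height function} is a bijection $\hgt:\Z/n\Z\to[n]$ such that $\hgt(b)>\hgt(c)$ whenever $b$ covers $c$, and such that each set $\{b\mid\hgt(b)\le m\}$ is a cyclic interval.

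\begin{theorem}\label{thm:height}
Let $f\in\Bkn$ be such that $\overline f$ is an $n$-cycle. Then $f$ is repetition-free if and only if it has a height function.
\end{theorem}

Several ingredients come from earlier work. The Foata and braid moves are those of \cite[Section 3.4]{Mar}; compare the invariance of normal rulings in \cite{CP}. The juggling words are built from the cards of Ehrenborg--Readdy \cite{ER} and are a version of the juggling braids of \cite{CGGS}. Our final words represent Coxeter links \cite{OR}, which Galashin--Lam related to convex curves and positroid links in \cite{GL3}. Defant--Williams \cite{DW} conjugate $\mathbf c^p$ to a pure braid times a Coxeter element, and use Hecke algebra traces to obtain reflection subword models for rational Catalan and parking numbers. We make a conjugation of the same kind, but perform it on the Deograms themselves. Our proofs do not use Theorem~\ref{thm:known}.

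\section{Background}\label{sec:background}

\subsection{Juggling Patterns}
Following \cite{KLS}, we think of $f(t)$ as the landing time of a ball thrown at time $t$. A \emph{juggling pattern} of period $n$ with $k\ge1$ balls is defined like an element of $\Bkn$, but without the conditions $f(t)\le t+n$ and $k<n$. For each $t\in\Z$, the set
\[
I_t=\{f(a)\mid a\le t<f(a)\}
\]
has $k$ elements. It equals $I_{t-1}$ if $f(t)=t$, and otherwise it is obtained from $I_{t-1}$ by replacing the smallest element $t$ with $f(t)$. An \emph{inversion} is a pair $i<j$ with $f(i)>f(j)$, taken up to translation by $n$, and $\ell(f)$ is the number of inversions.

\subsection{Deograms}
Let $f\in\Bkn$, and let $r_1<\dots<r_k$ be the elements $t\in[n]$ with $f(t)>n$. Draw the path from $(0,0)$ to $(n-k,k)$ whose up-steps are the steps $r_1,\dots,r_k$. Let $\lambda$ be the part of the rectangle northwest of this path, with rows numbered from the bottom.

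Fill each box of $\lambda$ with a \emph{crossing}, which joins west to east and north to south, or an \emph{elbow}, which joins west to south and north to east. This produces $n$ strands. The strand entering row $j$ from the west has \emph{source} $r_j-n$, and the strand entering from the north above the right-step $t$ has source $t$. The \emph{target} of a strand is the index of the step through which it leaves $\lambda$.

\begin{definition}
The filling is an \emph{$f$-Deogram} if the strand with source $a$ has target $f(a)$ for each $a$, and at each elbow the southwest strand has the smaller source. It is an \emph{anti-distinguished} $f$-Deogram if instead the southwest strand at each elbow has the smaller target.
\end{definition}

This restates the definitions in \cite{Mar}: the southwest strand has the smaller source exactly when the two strands have crossed an even number of times so far.

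\subsection{Words and Walks}
A \emph{word} is a finite sequence of letters $s_1,\dots,s_{k-1}$. We write $\beta\equiv\beta'$ if the two words are related by commutation and braid moves. We write $\beta\sim\beta'$ if \emph{rotations} $s_i\omega\leftrightarrow\omega s_i$ are also allowed. Two reduced words for the same permutation satisfy $\beta\equiv\beta'$. One finds $O(k^4)$ moves between them by inserting their letters one at a time into the normal form $\prod_j(s_{j-1}s_{j-2}\cdots s_{i_j})$.

For $j\in[k]$, put
\[
U_j=s_1s_2\cdots s_{j-1},\qquad D_j=s_{j-1}\cdots s_2s_1,\qquad L_j=D_jU_j.
\]
These words are empty for $j=1$. We have
\begin{equation}\label{eq:slide}
s_{i+1}U_j\equiv U_js_i\quad\text{and}\quad s_iD_j\equiv D_js_{i+1}\qquad\text{for }i\le j-2.
\end{equation}
Hence, up to $\equiv$, the Jucys--Murphy word $L_j$ commutes with $s_i$ for $i\ne j-1,j$, and the $L_j$ commute with each other. Since $s_iL_iL_{i+1}=L_{i+1}L_is_i$, the product $L_1\cdots L_j$ commutes with $s_1,\dots,s_{j-1}$.

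We view $u\in\Sym_k$ as the list of \emph{labels} $(u(1),\dots,u(k))$. Let $e$ and $w_0$ be the increasing and decreasing lists, and let $\iDes(u)=\{a\mid a+1\text{ precedes }a\text{ in }u\}$.

\begin{definition}
A \emph{walk} on a word $\beta$ starts from a list $u\in\Sym_k$ and takes one step for each letter, from left to right. At a letter $s_i$ it either exchanges the labels in positions $i$ and $i+1$ (a \emph{crossing}, $C$) or leaves them in place (an \emph{elbow}, $E$). An elbow is allowed only if the label in position $i$ is the smaller of the two.
\end{definition}

Let $\W_{u,v}(\beta)$ be the set of walks from $u$ to $v$. The elements of $\W_v(\beta)=\W_{v,v}(\beta)$ are the \emph{closed walks with base $v$}. Let $\M_v(\beta)\subseteq\W_v(\beta)$ consist of those with exactly $k-1$ elbows. For $\beta=\mathbf c^p$ this is the set from the introduction, with elbows as the omitted letters.

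\subsection{Repetition-Free Permutations}\label{subsec:repfree}
Let $f$ be a juggling pattern such that $\overline f$ is an $n$-cycle, and put $x_b=f^b(0)$. Then $x_{b+n}=x_b+kn$, and $x_1,\dots,x_n$ are distinct modulo $n$. For $\alpha=(m,a)\in\Z^2$, write $|\alpha|=m$ and
\[
F_\alpha(b)=x_{b+m}-x_b-an\qquad(b\in\Z).
\]
These functions are $n$-periodic and satisfy
\begin{equation}\label{eq:cocycle}
F_{\alpha+\beta}(b)=F_\alpha(b)+F_\beta(b+|\alpha|).
\end{equation}
If $0<m<n$, we call $\alpha$ a \emph{class} of \emph{slope} $a/m$. In this case $F_\alpha$ never vanishes. Arc $b$ covers arc $b+m$ if and only if $F_{(m,a)}(b-1)>0>F_{(m,a)}(b)$ for some $a$. Arc $b+m$ covers arc $b$ if and only if the opposite inequalities hold for some $a$. We also set
\[
d_m(b)=\Big\lceil\frac{x_{b+m}-x_b}{n}\Big\rceil,\qquad h_m=\min_b d_m(b)\qquad(0<m<n),
\]
so that $1\le h_1\le\dots\le h_{n-1}\le k$.

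Now let $f$ be bounded. Exchanging the values of $f$ at an inversion $(i,j)$ splits $\overline f$ into two cycles. If the cycle through $i$ has length $m$ and carries $a$ balls, then the inversion contributes the point $(m-a,a)$ to $\Gamma(f)$. (The two coordinates are listed in the opposite order in \cite{GL2}.) The next lemma rewrites the definitions by comparing the orbit with its translates, as is done in \cite{GL2}.

\begin{lemma}\label{lem:translate}
Let $f\in\Bkn$ be such that $\overline f$ is an $n$-cycle.
\begin{enumerate}
\item $f$ is repetition-free if and only if, for every class $\alpha$, the set $\{b\mid F_\alpha(b)<0\}$ is a cyclic interval of $\Z/n\Z$, possibly empty or full.
\item A path from $(0,0)$ to $(n-k,k)$ lies in $\Dyck(\Gamma(f))$ if and only if, for all $0<m<n$, its last $m$ steps include fewer than $h_m$ up-steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate an inversion $(i,j)$ so that $j=x_{b-1}$. The new cycle through $i$ is $i\mapsto x_b\mapsto\dots\mapsto x_{b+m-1}=i+an$. For $\alpha=(m,a)$ we get $F_\alpha(b-1)=i-j<0$ and $F_\alpha(b)=f(i)-f(j)>0$. Conversely, each such sign change comes from an inversion. So the multiplicity of $(m-a,a)$ in $\Gamma(f)$ is the number of sign changes of $F_\alpha$ from $-$ to $+$ in one period. This gives~(1).

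The mean of $F_\alpha$ is $mk-an$, which is at most $0$ exactly when $(m-a,a)$ is weakly above the diagonal. Hence a path in $\Dyck(\Gamma(f))$ is allowed to visit this point if and only if $F_\alpha<0$ everywhere. Since $F_{(n,k)}=0$, this says that $F_{(n-m,k-a)}>0$ everywhere, that is, $k-a<h_{n-m}$.
\end{proof}

\section{Combinatorial Moves on Walks}\label{sec:moves}

In this section we show that closed walks can be carried along any equivalence of words.

\begin{proposition}\label{prop:transport}
A sequence of moves realizing $\beta\sim\beta'$ determines a bijection $\bigsqcup_v\W_v(\beta)\to\bigsqcup_v\W_v(\beta')$ which preserves the number of elbows and the set $\iDes(v)$. In particular, it restricts to bijections $\W_e(\beta)\to\W_e(\beta')$ and $\W_{w_0}(\beta)\to\W_{w_0}(\beta')$.
\end{proposition}

We begin with the Foata move of \cite{Mar}, in the form that we need.

\begin{lemma}\label{lem:foata}
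Suppose that the labels $a,a+1$ occur in opposite orders in $u$ and $v$. Let $u',v'$ be obtained from $u,v$ by exchanging these labels. Then there is a bijection $\W_{u,v}(\beta)\to\W_{u',v'}(\beta)$ preserving the number of elbows.
\end{lemma}

\begin{proof}
By symmetry, assume that $a$ precedes $a+1$ in $u$. Record the steps at the letters where $a$ and $a+1$ meet each other. Changing these steps does not affect the positions of the other labels. It also does not affect which other elbows are allowed, since any other label compares with $a$ and $a+1$ in the same way.

The possible records of a walk from $u$ to $v$ are the strings $XC$, where $X$ is a concatenation of copies of $E$ and $CC$. The possible records of a walk from $u'$ to $v'$ are the strings $CX$. Replace $XC$ by $CX$, and keep all other steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
It suffices to treat one move. For a commutation move, exchange the two steps. For a braid move, let $a,b,c$ be the labels in positions $i,i+1,i+2$ just before the three letters. The following table lists all walks on both sides and matches them.
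\[
\begin{array}{c|c|c|c}
s_is_{i+1}s_i&s_{i+1}s_is_{i+1}&\text{condition}&\text{final labels}\\\hline
CCC&CCC&\text{none}&c,b,a\\
ECC&CCE&a<b&c,a,b\\
CCE&ECC&b<c&b,c,a\\
CEC&CEC&a<c&a,b,c\\
ECE&EEC&a<b<c&a,c,b\\
ECE&CEE&a<c<b&a,c,b\\
EEC&ECE&a<b<c&b,a,c\\
CEE&ECE&b<a<c&b,a,c\\
EEE&EEE&a<b<c&a,b,c
\end{array}
\]

For a rotation, consider a closed walk on $s_i\omega$ with base $v$. Let $v'$ be $v$ with positions $i,i+1$ exchanged. If $|v(i)-v(i+1)|>1$, move the first step to the end. The new base is $v$ or $v'$, and $\iDes(v')=\iDes(v)$. This is a bijection between the closed walks on $s_i\omega$ and on $\omega s_i$ whose bases satisfy this inequality.

If $|v(i)-v(i+1)|=1$, then separating the first or last step gives
\[
\W_v(s_i\omega)\cong\W_v(\omega)\sqcup\W_{v',v}(\omega),\qquad
\W_v(\omega s_i)\cong\W_v(\omega)\sqcup\W_{v,v'}(\omega),
\]
where both terms $\W_v(\omega)$ are omitted if $v(i)>v(i+1)$. Use the identity on the first term and Lemma~\ref{lem:foata} on the second. The base remains $v$.

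The last assertion holds because $e$ and $w_0$ are determined by their sets $\iDes$.
\end{proof}

\section{Juggling Words}\label{sec:juggling}

This section identifies Deograms with closed walks and deduces Theorem~\ref{thm:shift}.

\subsection{Runs}

\begin{definition}
A \emph{run} of a juggling pattern $f$ starts from a list $B$ of the elements of $I_0$, in some order, and ends at the list $B+n$. It uses two operations.
\begin{enumerate}[label=(\alph*)]
\item A \emph{swap} $s_i$ exchanges the entries in positions $i,i+1$. It is allowed only if the entry in position $i$ is the larger one.
\item A \emph{throw} at time $t$ replaces the first entry, which must equal $t$, by $f(t)$.
\end{enumerate}
There is one throw for each $t\in[n]$ with $f(t)\ne t$, in increasing order of $t$. The sequence of swaps is called a \emph{juggling word} of $f$.
\end{definition}

The \emph{greedy run} starts from the increasing list and, after each throw, moves the new entry to the right until the list is increasing again. Let $J_f$ be its word. If $f(t)=t+k$ has period $n$, then $J_f=U_k^n=\mathbf c^n$.

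\begin{lemma}\label{lem:runs}
Every juggling word $\beta$ of $f$ satisfies $\beta\sim J_f$.
\end{lemma}

\begin{proof}
Repeat the run periodically in both directions. The throws divide the cyclic word $\beta$ into segments. Each segment is reduced, since each swap removes an inversion of the list. We may replace it by any other reduced word for the same permutation, as the same pairs of entries are then exchanged.

Suppose that some segment has a reduced word beginning with $s_i$, where $i\ge2$. Rewrite the segment in this way, and perform this swap just before the preceding throw, in every period. The throw involves only position $1$, so we again obtain a run, and its word is equivalent to $\beta$. Consider the lists immediately before the throws of one period. Their total number of inversions has dropped by one, so the process stops after at most $n\binom k2$ repetitions.

When it stops, each segment preserves the relative order of the entries in positions $2,\dots,k$. So every swap involves the entry that has just been thrown. If a list immediately before a throw had an entry $b$ ahead of a smaller entry $b'$, then $b$ would remain ahead of $b'$, and the throw at time $b'$ would be impossible. Hence all these lists are increasing, and the periodic run is the greedy one.
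\end{proof}

\subsection{Deograms as Closed Walks}

\begin{proposition}\label{prop:deowalk}
For $f\in\Bkn$, there is an explicit bijection $\Deo_f\to\W_{w_0}(J_f)$. It lowers the number of elbows by $n-k-\#\{t\in[n]\mid f(t)=t\}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We pass to anti-distinguished Deograms, as in \cite[Theorem 1.3]{Mar}. Reading the boxes of $\lambda$ from the northwest gives a word on $n$ strands. If the strands are labeled in order of source, the $f$-Deograms are the walks on this word from $e$ to a fixed $z\in\Sym_n$. If they are labeled by target, the anti-distinguished $f$-Deograms are the walks from $z^{-1}$ to $e$.

Apply Lemma~\ref{lem:foata} repeatedly to consecutive labels that are out of order in the final list, until that list is sorted. No pair of strands is used twice, so each pair is in increasing order in the initial list when it is used. Thus the lemma applies each time.

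\emph{Step 2.} We choose a convenient juggling word. For $0\le t\le n$, let $A_t=I_t\cap[n]$. Its size is $k_t=\#\{j\mid r_j>t\}$. Let $\mathbf x$ be a reduced word which sorts the list $(f(r_k)-n,\dots,f(r_1)-n)$ into increasing order, and put
\[
\mathbf y=U_{p_1}\cdots U_{p_n},\qquad p_t=1+\#\{b\in A_t\mid b<f(t)\}.
\]
Then $\mathbf{xy}$ is the word of a run starting from that list. Indeed, after the factor $U_{p_t}$ the list consists of $A_t$ in increasing order, followed by the numbers $f(r_j)$ with $r_j\le t$ in decreasing order of $j$. By Lemma~\ref{lem:runs} and Proposition~\ref{prop:transport}, it remains to match anti-distinguished $f$-Deograms with $\W_{w_0}(\mathbf{xy})$.

\emph{Step 3.} Label the strands by their targets. Cut the diagram along the vertical ray going up from the end of step $t$. This ray meets the $k_t$ rows $j$ with $r_j>t$. The strands passing through it have source at most $t$ and target greater than $t$, so their labels form $A_t$. Let $u_t\in\Sym_k$ list the rows of these strands, in increasing order of label, followed by $k-k_t,\dots,2,1$.

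Then $u_n=w_0$, and $u_0$ lists the rows $j$ in increasing order of $f(r_j)$. A walk from $w_0$ on the reduced word $\mathbf x$ can have no elbows, so it is unique and ends at $u_0$. We match the passage from $u_{t-1}$ to $u_t$ with a walk on $U_{p_t}$.

A walk on $U_p$ from $u$ with $m$ elbows amounts to an increasing subsequence $j_0<\dots<j_m$ of $u(1),\dots,u(p)$ with $j_0=u(1)$. It replaces $j_i$ by $j_{i-1}$ for $i\ge1$, deletes the first entry, and inserts $j_m$ in position $p$. There are three cases.

If $f(t)=t$, then the column above step $t$ must consist of crossings. So $u_t=u_{t-1}$, and $U_{p_t}$ is empty.

If $t<f(t)\le n$, then the column has elbows in some rows $j_0<\dots<j_m$, with $m\ge0$. Let $b_i$ be the label entering row $j_i$ from the west. The strand $b_0$ leaves through step $t$. For $i\ge1$, the strand $b_i$ continues east in row $j_{i-1}$, and the new strand $f(t)$ continues east in row $j_m$. The conditions on this column are therefore
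\[
t=b_0<b_1<\dots<b_m<f(t).
\]
The elements of $A_{t-1}$ below $f(t)$ are its $p_t$ smallest ones. So these columns correspond exactly to the walks on $U_{p_t}$ from $u_{t-1}$. The walk ends at $u_t$ and has one elbow fewer than the column.

If $t=r_j$, then $p_t=k-j+1$, and the condition on the diagram is $u_{t-1}(1)=j$. When it holds, the walk on $U_{p_t}$ with no elbows leads to $u_t$. Conversely, take any walk on $\mathbf y$ ending at $w_0$. The factors after $U_{p_t}$ involve only the first $k-j$ positions, so the list after $U_{p_t}$ ends with $j,\dots,1$. Thus the entry $j_m$ inserted in position $p_t$ is $j$, the smallest of the first $p_t$ labels. This forces $m=0$ and $j_0=j$, as required.

This gives the bijection. One elbow is lost for each $t\in[n]$ with $t<f(t)\le n$.
\end{proof}

\begin{remark}\label{rem:direct}
For $f=f_{k,k+p}$, Step 1 does nothing, $u_0=u_p=e$, and $\mathbf y$ begins with $\mathbf c^p$. So Step~3 alone gives a bijection $\Deo^{\max}_{f_{k,k+p}}\to\M_e(\mathbf c^p)$ when $\gcd(k,p)=1$. Transposing the rectangle exchanges $k$ and $p$. This provides the bijections requested in \cite[Open Problem 2.11(2),(3)]{GLTW}.
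\end{remark}

\subsection{Cyclic Shift and Conjugation}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Both operations preserve the number of $t\in[n]$ with $f(t)=t$. By Propositions~\ref{prop:transport} and~\ref{prop:deowalk}, it suffices to show that they preserve $J_f$ up to $\sim$. The word $J_{\sigma f}$ is a rotation of $J_f$, which proves~(1).

For (2), we may now assume $i=1$. Write $\rho$ for the affine transposition $s_1$, and put $g=\rho f\rho$. We may assume $g\ne f$. The map $\rho$ preserves the relative order of all pairs of integers except the pairs $\{1,2\}+rn$.

Suppose first that $f$ fixes $1$ or $2$. After exchanging $f$ and $g$ if necessary, $f(1)=1$. No entry in a run of $f$ is congruent to $1$ modulo $n$. Applying $\rho$ to every entry therefore gives a run of $g$ with the same word, and Lemma~\ref{lem:runs} applies.

Now suppose that $f$, and hence $g$, fixes neither $1$ nor $2$. Since $f\ne g$, the set $f(\{1,2\})$ is not of the form $\{1,2\}+rn$. So passing from $f$ to $g$ reverses the signs of both $f(2)-f(1)$ and $f^{-1}(2)-f^{-1}(1)$, and $\ell(g)-\ell(f)$ is the sum of these two signs. After exchanging $f$ and $g$ if necessary, we have
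\[
g(1)<g(2),\qquad g^{-1}(2)<g^{-1}(1)\le0.
\]
The greedy run of $g$ starts from $(1,2,b_3,\dots,b_k)$, where $2<b_j\le n$. Its word is $J_g=U_pU_q\,\omega$, where the first two factors follow the first two throws and $2\le p\le q$.

We build a run of $f$ starting from $(2,1,b_3,\dots,b_k)$. Swap the first two entries. Throw at time $1$, and move $f(1)=\rho(g(2))$ to position $q$. It passes $2$ and the $q-2$ entries $b_j<g(2)$. Throw at time $2$, and move $f(2)=\rho(g(1))$ to position $p-1$. It passes the $p-2$ entries $b_j<g(1)$. All these swaps are allowed, and the list is now the image under $\rho$ of the greedy list of $g$ after $U_pU_q$.

Continue with the image under $\rho$ of the rest of that run. A swap could become forbidden only if it exchanged $rn+2$ with $rn+1$. In a greedy run the larger entry of each swap is the one thrown later, whereas $g^{-1}(2)<g^{-1}(1)$. So there is no such swap.

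Hence $s_1U_qU_{p-1}\,\omega$ is a juggling word of $f$. By \eqref{eq:slide}, $s_1U_qU_{p-1}\equiv U_pU_q$, and Lemma~\ref{lem:runs} gives $J_f\sim J_g$.
\end{proof}

\begin{remark}\label{rem:affine}
Problems 7.1 and 7.2 of \cite{Mar} concern affine Deograms whose path is given by the $i$th term of the source Grassmann necklace of $f$. For $i=1$, these are identified with $\Deo_f$ by deleting a region of forced crossings \cite[Section 3.2]{Mar}. Renumbering the steps identifies them with $\Deo_{\sigma^{1-i}f}$ for general $i$. The two problems thus ask for bijections $\Deo_{\sigma^{1-i}f}\to\Deo_{\sigma^{-i}f}$ and $\Deo_{\sigma^{-i}f}\to\Deo_{\sigma^{-i}(s_ifs_i)}$, which Theorem~\ref{thm:shift} provides.
\end{remark}

\section{From Juggling Words to Coxeter Words}\label{sec:coxeter}

We keep the notation of Section~\ref{subsec:repfree} and define
\[
K_h=L_{h_1}L_{h_2}\cdots L_{h_{n-1}}D_k.
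\]
This section is devoted to Theorem~\ref{thm:height} and the following statement.

\begin{proposition}\label{prop:coxeter}
We have $J_f\sim K_h$ in each of the following cases:
\begin{enumerate}
\item $f\in\Bkn$ is repetition-free;
\item $f(t)=t+k$, with any period $n\ge1$ coprime to $k$.
\end{enumerate}
\end{proposition}

\subsection{Height Functions}
We say that a class $\gamma$ has a \emph{valley} in $[s,t]$ if $F_\gamma$ has signs $+,-,+$ at some integers $s\le b<b'<b''\le t-|\gamma|$. The interval $[s,t]$ is \emph{valley-free} if no class has a valley in it.

\begin{lemma}\label{lem:cut}
If $f$ is repetition-free, then $[o,o+n]$ is valley-free for some $o\in\Z$.
\end{lemma}

\begin{proof}
Among the classes $\alpha$ for which $F_\alpha$ takes a negative value, choose one of least slope $\theta$ and, subject to this, with $|\alpha|$ least. We first claim that, for every class $\gamma$ of slope at least $\theta$,
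\begin{equation}\label{eq:negative}
F_\alpha(b+i|\alpha|)<0\ \text{ for all $i$ with }0\le i|\alpha|<|\gamma|
\quad\Longrightarrow\quad F_\gamma(b)<0.
\end{equation}
Put $r=\lceil|\gamma|/|\alpha|\rceil$ and $(m,a)=r\alpha-\gamma$. Then $0\le m<|\alpha|$ and $a\le\theta m$. So $F_{(m,a)}\ge0$ everywhere, trivially if $m=0$ and by the choice of $\alpha$ otherwise. By \eqref{eq:cocycle}, $F_\gamma(b)\le F_{r\alpha}(b)<0$. This proves the claim.

Choose $o$ with $F_\alpha(o)<0<F_\alpha(o+1)$, or choose any $o$ if $F_\alpha$ is negative everywhere. Suppose that some class $\gamma$ has a valley in $[o,o+n]$, and take $|\gamma|$ least. Then $F_\gamma(b')<0$ for some $o<b'<o+n-|\gamma|$, so $\gamma$ has slope at least $\theta$. By Lemma~\ref{lem:translate}(1), $F_\gamma$ is positive on $[o+n-|\gamma|,o+n]$, and hence at $o$.

If $|\gamma|\le|\alpha|$, then \eqref{eq:negative} gives $F_\gamma(o)<0$, a contradiction. So $\eps=\gamma-\alpha$ is a class. If $F_\alpha(b')<0$, then $F_\alpha$ is negative on $[b',o+n]$, by Lemma~\ref{lem:translate}(1) and the choice of $o$. Then \eqref{eq:negative} gives $F_\gamma(o+n-|\gamma|)<0$, again a contradiction. So $F_\alpha(b')>0$, and \eqref{eq:cocycle} gives
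\begin{align*}
F_\eps(o+|\alpha|)&=F_\gamma(o)-F_\alpha(o)>0,\\
F_\eps(b'+|\alpha|)&=F_\gamma(b')-F_\alpha(b')<0,\\
F_\eps(o+n-|\eps|)&=F_\gamma(o+n-|\eps|)-F_\alpha(o+n)>0.
\end{align*}
Since $o+|\alpha|<b'+|\alpha|<o+n-|\eps|$, the class $\eps$ has a valley in $[o,o+n]$. This contradicts the minimality of $|\gamma|$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $[s,t]$ be valley-free, with $0<t-s\le n$. Then at least one of the arcs $s+1$ and $t$ covers none of the arcs $s+1,\dots,t$.
\end{lemma}

\begin{proof}
Take a counterexample with $t-s$ least. There are classes $\beta,\gamma$ with $|\beta|,|\gamma|<t-s$ and
\[
F_\beta(s)>0>F_\beta(s+1),\qquad F_\gamma(t-|\gamma|-1)<0<F_\gamma(t-|\gamma|).
\]
As there are no valleys, $F_\beta<0$ on $[s+1,t-|\beta|]$ and $F_\gamma<0$ on $[s,t-|\gamma|-1]$. If $|\beta|=|\gamma|$, then the constant function $F_\beta-F_\gamma$ is positive at $s$ and negative at $t-|\gamma|$, which is absurd. The substitution $x_b\mapsto-x_{-b}$ exchanges the two ends and preserves valleys, so we may assume $|\beta|<|\gamma|$.

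For the class $\eps=\gamma-\beta$, equation \eqref{eq:cocycle} gives
\begin{align*}
F_\eps(s+|\beta|)&=F_\gamma(s)-F_\beta(s)<0,\\
F_\eps(t-|\gamma|)&=F_\gamma(t-|\gamma|)-F_\beta(t-|\beta|)>0,\\
F_\eps(t-|\eps|)&=F_\gamma(t-|\gamma|)-F_\beta(t-|\gamma|)>0.
\end{align*}
We have $s+|\beta|<t-|\eps|$, and $\eps$ has no valley in $[s,t]$. Therefore $s+|\beta|<t-|\gamma|$, and there is a $b$ with $s+|\beta|<b\le t-|\gamma|$ and $F_\eps(b-1)<0<F_\eps(b)$.

Put $t'=b+|\eps|<t$. Arc $t'$ covers arc $b$, and arc $s+1$ covers arc $s+1+|\beta|$, where $s+1+|\beta|\le b$. So $[s,t']$ is a smaller counterexample.
\end{proof}

\begin{lemma}\label{lem:lowest}
Suppose that $f$ has a height function, and let $0<m<n$. Let $s+1,\dots,s+m$ be the $m$ lowest arcs and let $s'+1,\dots,s'+m$ be the $m$ highest, with $s<s'<s+n$. Then $d_m$ is weakly increasing on $[s,s']$ and weakly decreasing on $[s',s+n]$. In particular, $d_m(s)=h_m$.
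\end{lemma}

\begin{proof}
Let $T=\{b\mid\hgt(b)\ge r\}$ for some $r$, and let $N_T(b)$ be the number of arcs among $b+1,\dots,b+m$ that lie in $T$. The increment $N_T(b)-N_T(b-1)$ is $1$ on $(T-m)\setminus T$, is $-1$ on $T\setminus(T-m)$, and is $0$ elsewhere. Both sets are cyclic intervals, since $T$ and $T-m$ are cyclic intervals of equal size. Moreover, $N_T$ attains its minimum at $s$ and its maximum at $s'$. Hence $N_T$ weakly increases on $[s,s']$ and weakly decreases on $[s',s+n]$.

Let $s<b\le s'$. Taking $r=\hgt(b)$ gives $\hgt(b+m)>\hgt(b)$. So arc $b$ does not cover arc $b+m$, and therefore $d_m(b)\ge d_m(b-1)$. For $s'<b\le s+n$, taking $r=\hgt(b+m)$ gives $d_m(b)\le d_m(b-1)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $f$ be repetition-free, and start with the arcs $o+1,\dots,o+n$ from Lemma~\ref{lem:cut}. By Lemma~\ref{lem:peel}, we can repeatedly remove an arc from one of the two ends which covers no remaining arc. The order of removal is a height function.

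Conversely, suppose that $f$ has a height function. By Lemma~\ref{lem:lowest}, each set $\{b\mid F_{(m,a)}(b)<0\}=\{b\mid d_m(b)\le a\}$ is a cyclic interval. Now apply Lemma~\ref{lem:translate}(1).
\end{proof}

\subsection{Ordering the Balls by Height}

\begin{lemma}\label{lem:heightrun}
Let $f$ be a juggling pattern such that $\overline f$ is an $n$-cycle, and suppose that $f$ has a height function. Then $f$ has a juggling word which is a product, in some order, of the factors $L_{h_1},\dots,L_{h_{n-1}}$ and $s_1,\dots,s_{k-1}$.
\end{lemma}

\begin{proof}
The $n$ arcs tile the circle $\mathbb R/kn\Z$, which consists of $kn$ unit \emph{cells}. Number the cells $1,\dots,kn$, one arc at a time in order of height. Number each arc from an end adjacent to the arcs already numbered, using the left end when there is a choice. Every initial set of cells then forms an interval of the circle.

Give the cell numbered $N$ the \emph{level} $\lceil N/n\rceil$. The cells of level at most $j$ form an interval $Q_j$ of length $jn$. Hence the $k$ cells in each residue class modulo $n$ have the levels $1,\dots,k$.

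For an element $f(a)\in I_t$, the interval $[a,f(a)]$ contains $[t,t+1]$. Translate it by a multiple of $n$ onto an arc of the circle, and assign to $f(a)$ the image of $[t,t+1]$. This identifies $I_t$ with the $k$ cells congruent to $[t,t+1]$. Let $B_t$ list $I_t$ in increasing order of level. Then $B_n=B_0+n$.

The entries common to $B_{t-1}$ and $B_t$ occur in the same relative order, because their cells move one unit within their arcs and the numbering is monotone on each arc. Let $x_b\equiv t\pmod n$, and let $p$ and $q$ be the levels of the cells to the left and right of $x_b$. We pass from $B_{t-1}$ to $B_t$ by moving $t$ to the front with $D_p$, throwing, and moving $f(t)$ to position $q$ with $U_q$.

The swaps in $D_p$ are allowed because $t$ is the smallest entry. An entry of $B_t$ larger than $f(t)$ belongs to an arc which covers the arc of $f(t)$, so it has level greater than $q$. Hence the swaps in $U_q$ are allowed too, and we have a run. Its factor at time $t$ is
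\[
D_pU_q=\begin{cases}L_p\,s_ps_{p+1}\cdots s_{q-1},&p\le q,\\ s_{p-1}\cdots s_{q+1}s_q\,L_q,&p\ge q.\end{cases}
\]

For $j<k$, the single letter $s_j$ appears here exactly when $x_b$ is an endpoint of $Q_j$. At least one endpoint of $Q_j$ is an endpoint of an arc, by the construction of the numbering. The two endpoints of $Q_j$ are distinct and congruent modulo $n$, whereas $x_1,\dots,x_n$ are pairwise incongruent. So $s_j$ appears exactly once in the run as a single letter.

It remains to identify the indices $\min(p,q)$. At the point where the numbering starts we get the empty word $L_1$. The other points $x_b$ are those at which we finish numbering the $m$th lowest arc, for $0<m<n$. There $\min(p,q)=\lceil N/n\rceil$, where $N$ is the total length of the $m$ lowest arcs. This equals $h_m$ by Lemma~\ref{lem:lowest}.
\end{proof}

\begin{lemma}\label{lem:sort}
Let $\beta$ be a product, in any order, of $s_1,\dots,s_{k-1}$ and of $a_j\ge1$ copies of $L_j$ for each $j\in[k]$. Then $\beta\sim L_1^{a_1}\cdots L_k^{a_k}D_k$.
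\end{lemma}

\begin{proof}
Put $\Lambda_j=L_1^{a_1}\cdots L_j^{a_j}$. We show by induction on $j\in[k]$ that $\beta\sim\Lambda_{j-1}D_jA$, where $A$ is a product, in some order, of the factors $s_i$ and $L_i$ of $\beta$ with $i\ge j$. For $j=1$, take $A=\beta$.

Assume the claim for $j$. The words $L_1,\dots,L_{j-1}$ commute with every factor of $A$, and $L_j$ commutes with every factor except $s_j$. Move each copy of $L_j$ to one end of $A$ and rotate. This gives
\[
\beta\sim\Lambda_{j-1}L_j^aD_jL_j^bA',\qquad a+b=a_j,
\]
where $A'$ is $A$ with the copies of $L_j$ removed.

The equivalence class of this word does not depend on how $a_j$ is split. Indeed, put $Z=L_1\cdots L_{j-1}$. By hypothesis we can write $\Lambda_{j-1}\equiv\Lambda'Z$, where $\Lambda'$ is a product of $L_i$'s. As $ZL_j$ commutes with $D_j$, for $a>0$ we have
\[
\Lambda_{j-1}L_j^aD_jL_j^bA'\equiv\Lambda'L_j^{a-1}D_jL_j^{b+1}A'Z\sim\Lambda_{j-1}L_j^{a-1}D_jL_j^{b+1}A'.
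\]

If $j=k$, then $A'$ is empty, and taking $b=0$ proves the lemma. If $j<k$, take $a=0$ and write $A'=A_1s_jA_2$. Both $A_1$ and $A_2$ commute with $s_1,\dots,s_{j-1}$. Rotating $\Lambda_{j-1}$ to the end and commuting it back through $A'$, we find
\[
\beta\sim D_j\Lambda_jA_1s_jA_2\equiv A_1D_j\Lambda_js_jA_2\sim\Lambda_js_jA_2A_1D_j\equiv\Lambda_jD_{j+1}A_2A_1.
\]
This is the claim for $j+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coxeter}]
In case (1), every arc has length less than $n$. So $h_1=1$, $h_{n-1}=k$, and $h_{m+1}\le h_m+1$. Thus each $j\in[k]$ occurs among the $h_m$. The result follows from Theorem~\ref{thm:height} and Lemmas~\ref{lem:runs}, \ref{lem:heightrun}, and~\ref{lem:sort}.

In case (2), no arc covers another, so we may take $\hgt(b)=b$ for $b\in[n]$. In the proof of Lemma~\ref{lem:heightrun} we then have $Q_j=[0,jn]$. All the single letters occur at time $n$, where the factor is $D_k$. Commuting the preceding factors $L_{h_m}$ into order gives $K_h$, and Lemma~\ref{lem:runs} completes the proof.
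\end{proof}

\section{Dyck Paths and Parking Functions}\label{sec:paths}

We now describe the sets $\M_v(K_h)$ directly. Fix any sequence $1\le h_1\le\dots\le h_{n-1}\le h_n=k$. For $b<n$, \emph{block} $b$ of $K_h$ is the factor $L_{h_b}$, and block $n$ is $D_k$.

\begin{definition}
A sequence $\mathbf m=(m_1,\dots,m_n)$ of nonnegative integers with sum $k$ is \emph{admissible} if $m_1+\dots+m_b<h_b$ for all $b<n$. In this case, let $E_b$ be the set of the $m_b$ largest elements of $[h_b]\setminus(E_1\cup\dots\cup E_{b-1})$. These sets partition $[k]$, and $1\in E_n$.

The \emph{type} of a walk on $K_h$ is the sequence $\mathbf m$ in which $m_b$ is the number of elbows in block $b$, increased by one for $b=n$.
\end{definition}

\begin{proposition}\label{prop:read}
For each $v\in\Sym_k$, taking the type is a bijection from $\M_v(K_h)$ to the set of admissible sequences $\mathbf m$ such that $v$ is increasing on each $E_b$.
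\end{proposition}

The first half of the proof is the familiar description of monotone minimal factorizations of a long cycle; see, for example, \cite{GM}.

\begin{proof}
Number the wires of the wiring diagram of $K_h$ by their initial positions. In a block $L_j$, wire $j$ first meets the wires $j-1,\dots,1$ from the right, and then meets the wires $1,\dots,j-1$ from the left. We call these the two \emph{halves} of the block. The block $D_k$ has only a first half, with $j=k$.

Think of the labels as carried by the wires, so that a crossing does nothing and an elbow exchanges the labels of two wires. Wire $i$ starts with $v(i)$. The walk is closed if and only if wire $i$ ends with $v(i+1)$ for each $i$, with indices taken modulo $k$.

\emph{Which wires form elbows.} At any moment, let $\pi(i)$ be the wire on which the label now on wire $i$ must end. Initially $\pi$ is the $k$-cycle $i\mapsto i-1$, and at the end it must be the identity. Each elbow multiplies $\pi$ by a transposition, so each of the $k-1$ elbows must split a cycle.

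Call a wire \emph{active} if it has not yet been the smaller-numbered wire at an elbow. We show inductively that $\pi$ fixes the inactive wires and sends each active wire to the cyclically preceding active wire. Let the next elbow join the wires $i<j$. Since $h$ is weakly increasing, $j$ is active. As a cycle is split, $i$ is active too, and the active wires in $[i,j-1]$ become a separate cycle. Every later elbow involves a wire numbered at least $j$, so this cycle is never split. It must therefore consist of $i$ alone, which completes the induction.

We have shown that $i$ is always the largest active wire below $j$, and that it receives its final label $v(i+1)$. Conversely, any $k-1$ exchanges following this rule reduce $\pi$ to the identity. The rule can be followed with type $\mathbf m$ exactly when $\mathbf m$ is admissible. In block $b$, wire $h_b$ then forms elbows with wires $i_1>\dots>i_r$, in this order, where $\{i_1+1,\dots,i_r+1\}=E_b\setminus\{1\}$.

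\emph{Where the elbows are placed.} Let $a_0$ be the label on wire $h_b$ at the start of block $b$, and let $a_q$ be its label after the $q$th exchange. These labels are determined by $v$ and $\mathbf m$, and $a_{q-1}=v(i_q+1)$. The $q$th elbow is allowed in the first half exactly when $a_q<a_{q-1}$, and in the second half exactly when $a_q>a_{q-1}$. So it has at most one possible location.

For $b<n$, these locations occur in the required order if and only if all but the last lie in the first half, since the second half visits the wires in increasing order. This means $a_0>\dots>a_{r-1}$, which says that $v$ is increasing on $E_b$. For $b=n$, all elbows must lie in the first half. This means $a_0>\dots>a_r=v(1)$, which says that $v$ is increasing on $E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyck}]
Since $f$ has no fixed points, Proposition~\ref{prop:deowalk} sends Deograms with $n-1$ elbows to walks with $k-1$ elbows. With Propositions~\ref{prop:transport} and~\ref{prop:coxeter}, we obtain bijections
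\[
\Deo_f^{\max}\longrightarrow\M_{w_0}(J_f)\longrightarrow\M_{w_0}(K_h).
\]
The permutation $w_0$ is increasing on $E_b$ if and only if $m_b\le1$. So Proposition~\ref{prop:read} identifies the last set with the admissible sequences in $\{0,1\}^n$. Send $\mathbf m$ to the path whose $b$th step from the end is an up-step exactly when $m_b=1$. By Lemma~\ref{lem:translate}(2), this is a bijection onto $\Dyck(\Gamma(f))$.
\end{proof}

\begin{example}
Let $f\in\mathbf B_{3,7}$ have values $6,4,5,7,8,9,10$ on $1,\dots,7$. Then $\Gamma(f)=\{(1,1),(3,2)\}$, and the orbit of $0$ begins $0,3,5,8,13,16,18,21$. We find $(h_1,\dots,h_6)=(1,1,2,2,2,3)$, so $K_h=L_1^2L_2^3L_3D_3$. A walk in $\M_{w_0}(K_h)$ has one elbow in $L_3$ and one in a copy of $L_2$. The three choices give the paths $\mathrm{UURRURR}$, $\mathrm{UURURRR}$, and $\mathrm{UUURRRR}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:parking}]
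Take $f(t)=t+k$ with period $n=p$, so that $J_f=\mathbf c^p$ and $h_b=\lceil bk/p\rceil$. By Propositions~\ref{prop:transport}, \ref{prop:coxeter}, and~\ref{prop:read}, the set $\bigsqcup_v\M_v(\mathbf c^p)$ is in bijection with the pairs $(\mathbf m,v)$ such that $\mathbf m$ is admissible and $v$ is increasing on each $E_b$. Since $bk/p$ is not an integer for $0<b<p$, admissibility is equivalent to
\[
m_p+m_{p-1}+\dots+m_{p+1-b}\ge bk/p\qquad\text{for all }b\in[p].
\]
Define $g(v(i))=p+1-b$ for $i\in E_b$. The inequalities say precisely that $g$ is a rational parking function. Conversely, the fiber sizes of a rational parking function determine $\mathbf m$, hence the sets $E_b$, and then the fibers determine $v$.

The subset $\M_e(\mathbf c^p)$ corresponds to the pairs $(\mathbf m,e)$, where $\mathbf m$ is any admissible sequence. These correspond to the paths $\mathrm U^{m_p}\mathrm R\,\mathrm U^{m_{p-1}}\mathrm R\cdots\mathrm U^{m_1}\mathrm R$ in $\Dyck_{k,k+p}$.
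\end{proof}

\begin{remark}
Every word on $k$ strands used above has at most $n(k-1)$ letters. Step~1 of Proposition~\ref{prop:deowalk} makes at most $\binom n2$ Foata moves. Each use of Lemma~\ref{lem:runs} rewrites at most $n\binom k2$ reduced words. Lemma~\ref{lem:sort} transfers at most $n$ copies of the $L_j$, each by polynomially many applications of \eqref{eq:slide}, commutations, and rotations. A height function is found by evaluating polynomially many $F_\alpha(b)$. Each move acts on a walk in polynomial time and is as easy to undo. Hence all our bijections and their inverses run in time polynomial in $k$ and $n$.
\end{remark}

\section{Open Problems and Remarks}\label{sec:problems}

Since Proposition~\ref{prop:transport} preserves $\iDes$, the bijection of Theorem~\ref{thm:parking} restricts to any union of sets $\M_v(\mathbf c^p)$ defined by a condition on $\iDes(v)$. These unions include the parabolic parking objects and the Kirkman objects of Trinh--Williams \cite{TW} in type $A$.

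Our bijections are specified by a sequence of moves, which is chosen once for each $f$. We do not claim that different sequences give the same map. Nor have we described the statistics that they transport to Deograms, which are asked for in \cite{GL1} and given for $k=2$ in \cite{Mar}.

\begin{problem}
For a suitable sequence of moves, express the statistics $\mathtt{area}$ and $\mathtt{dinv}$ of the resulting path directly in terms of the maximal $f_{k,n}$-Deogram.
\end{problem}

Proposition~\ref{prop:deowalk} holds for every $f\in\Bkn$. By Theorem~\ref{thm:height}, however, height functions exist only in the repetition-free case.

\begin{problem}
Find a lattice path model for $\M_{w_0}(J_f)$ when $\overline f$ is an $n$-cycle and $f$ is not repetition-free.
\end{problem}

\end{document}
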